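\input amstex\documentstyle{amsppt}
\pagewidth{12.5cm}\pageheight{19cm}\magnification\magstep1
\topmatter
\title{Rigidity of multitriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}\endtitle
\endtopmatter
\document

\define\RR{\bold R}
\define\CC{\bold C}

\subhead 1\endsubhead
Fix integers $d\ge1$, $n\ge d+1$. By a graph we mean a subset $E$ of
$\Pi=\{(p,q);1\le p<q\le n\}$. Let $P_1,\dots,P_n$ be points of
$\RR^d$. A stress on $E$ is a family of real numbers
$\omega_{pq}=\omega_{qp}$ ($p\ne q$), zero outside $E$, such that
$$\sum_{p\ne q}\omega_{pq}(P_p-P_q)=0\quad\text{for all }q.$$
We call $E$ $d$-independent if for some (hence for generic)
$P_1,\dots,P_n$ the only stress is $0$. We call $E$ minimally $d$-rigid
if in addition it has $dn-\binom{d+1}2$ edges. This means that a
generic framework of bars and joints in $\RR^d$ with graph $E$ is rigid
and becomes flexible when any bar is removed, see \cite{AR}.

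Write $d=2k-\delta$ with $\delta\in\{0,1\}$. We call $E$ $d$-admissible
if it does not contain $k+1$ edges $(p_0,q_0),\dots,(p_k,q_k)$ such that

(a) $p_0<\dots<p_k$, $q_0<\dots<q_k$, $p_k<q_0+\delta$.

When $d=2k$ and $1,\dots,n$ are the successive vertices of a convex
polygon, (a) says that the $k+1$ edges cross pairwise. The maximal
$2k$-admissible graphs are known as the $k$-triangulations of the
$n$-gon.

Pilaud and Santos \cite{PS, \S8} conjectured that every
$k$-triangulation is minimally $2k$-rigid. The aim of this paper is to
prove their conjecture, together with an analogue in odd dimension.

\proclaim{Theorem 2} (i) Every $d$-admissible graph is $d$-independent.

(ii) Every maximal $d$-admissible graph is minimally $d$-rigid. In
particular, for any $k\ge1$ and $n\ge2k+1$, every $k$-triangulation of
the $n$-gon is minimally $2k$-rigid.
\endproclaim
The proof is given in no.12. It rests on a criterion which applies to
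arbitrary graphs (Theorem 11). For $d=2$, (ii) is classical and for
$d=4$ it is in \cite{PS}.

\subhead 3\endsubhead
For $k\ge3$ the closest results are those of Crespo Ruiz and Santos.
They proved the analogue of the conjecture in which rigidity is
replaced by Kalai's hyperconnectivity \cite{CS1}, and their
realizations in \cite{CS2} imply the conjecture for some small values
of $n$ or of $n-2k$. Crespo Ruiz \cite{C} related $k$-triangulations to
bipartite rigidity in dimension $k$. The number of edges of a
$k$-triangulation was found in \cite{N}, \cite{DKM}.

Our function $\chi$ (no.5) comes from a map in \cite{L}. There Lusztig considers points with
nonnegative tropical coordinates indexed by a reduced word. To such a
point he attaches the product, in a monoid with idempotent generators,
of the letters whose coordinate is $0$, and he uses this product to
control an induction which treats one letter at a time. We regard a
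graph as the support of such a point. The product then detects
admissibility (no.7) and controls an induction on the letters (no.9).
The outcome is carried over to frameworks by a tropical limit, in which
the coordinates of the joints have different orders of magnitude
(Theorem 11).

The material in nos.5--10 is known in other forms, and proofs are
included for completeness. The description of $k$-triangulations by
subwords is due to Pilaud and Pocchiola \cite{PP} and to Stump
\cite{S}. The argument in no.9 is a variant of Knutson's degeneration
\cite{K}. The statement in no.10 also follows from the Gr\"obner bases
in \cite{HT}, \cite{KM2}; compare \cite{C}. The new step is Theorem 11.
It has a precedent for skew-symmetric matrices of rank $2$ in the work
of Bernstein \cite{B}.

\subhead 4\endsubhead
Let $W$ be the group of permutations of $[1,n]$, with simple
transpositions $s_1,\dots,s_{n-1}$, longest element $w_0$ and Bruhat
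order $\le$. For $w\in W$ and $a,b$ in $[0,n]$ put
$$r_w(a,b)=\sharp\{c\in[1,b];w(c)\le a\}.$$
By \cite{BB, Theorem 2.1.5},

(a) $y\le w$ if and only if $r_w(a,b)\le r_y(a,b)$ for all $a,b$.

Put $w*s_i=ws_i$ if $w(i)<w(i+1)$ and $w*s_i=w$ otherwise. This extends
to an associative product on $W$, the Demazure product; it is the
product of the monoid $\frak U(\{1\})$ in \cite{L, no.4}. By
\cite{KM1, Lemma 3.4},

(b) $y\le s_{j_1}*\dots*s_{j_t}$ if and only if some subsequence of
$j_1,\dots,j_t$ is a reduced word for $y$.

Passing from $w$ to $w*s_i$ does not change $r_w(a,b)$ for $b\ne i$,
while

(c) $r_{w*s_i}(a,i)=\max(r_w(a,i-1),r_w(a,i+1)-1)$.

Indeed, both sides are $r_w(a,i-1)+1$ if $w(i),w(i+1)$ are both
$\le a$, and both sides are $r_w(a,i-1)$ otherwise.

\subhead 5\endsubhead
We list the $\nu=\binom n2$ elements of $\Pi$ in the order
$$(n-1,n),(n-2,n),\dots,(1,n),(n-2,n-1),\dots,(1,n-1),\dots,(1,2),$$
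and in this way identify $\Pi$ with $[1,\nu]$. To the $l$-th pair
$(p,q)$ we attach the letter $i_l=n+p-q$.

Start from the row $1,2,\dots,n$ and exchange the entries in places
$i_l,i_l+1$ for $l=1,2,\dots,\nu$ in turn. First $n$ travels to place
$1$, then $n-1$ travels to place $2$, and so on. Hence
$i_1,\dots,i_\nu$ is a reduced word for $w_0$, and

(a) $s_{i_1}\dots s_{i_{l-1}}$ carries $(i_l,i_l+1)$ to the $l$-th pair
$(p,q)$.

For a graph $E$ let $\chi(E)\in W$ be the Demazure product of the
$s_{i_l}$ with $l\notin E$, taken in order. In the notation of
\cite{L, no.9} this is $\chi_{w_0}(i_1^{a_1}\dots i_\nu^{a_\nu})$,
where $a_l>0$ for $l\in E$ and $a_l=0$ for $l\notin E$.

\subhead 6\endsubhead
A chain is a sequence of pairs which is strictly increasing in both
coordinates; its length is the number of its terms. Put
$E^+=E\cup\{(p,p);p\in[1,n]\}$.

(a) {\it If $1\le a\le q\le n$, then $r_{\chi(E)}(a,n+1-q)$ is the
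largest length of a chain in $E^+\cap([1,a]\times[q,n])$.}

Fix $a$. For $(p,q)\in\Pi$ put $\rho(p,q)=r_w(a,n+p-q)$, where $w$ is
the part of the product $\chi(E)$ which comes from the pairs up to and
including $(p,q)$. Put also $\rho(p,p)=a$ and $\rho(p,n+1)=\min(a,p-1)$
for $p\in[1,n+1]$. These two values are $r_w(a,n)$ (for any $w$) and
$r_1(a,p-1)$.

Let $i$ be the letter of $(p,q)\in\Pi$. The last occurrences of
$i-1,i,i+1$ before $(p,q)$ are at $(p,q+1)$, $(p+1,q+1)$, $(p+1,q)$
respectively. If one of these pairs is not in $\Pi$, then that letter
has not occurred. Thus 4(c) gives

(b) $\rho(p,q)=\rho(p+1,q+1)$ if $(p,q)\in E$,

(c) $\rho(p,q)=\max(\rho(p,q+1),\rho(p+1,q)-1)$ if $(p,q)\notin E$.

By induction along our list we get $\rho(p,q)=a$ whenever $p>a$.

Now let $p\le a+1$ and $\max(a,p)\le q\le n+1$. Let $L(p,q)$ be the
largest length of a chain in $E^+\cap([p,a]\times[q,n])$. We claim that

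(d) $\rho(p,q)=L(p,q)+p-1$.

This holds if $p=a+1$ or $q=n+1$, where $L(p,q)=0$. It holds if
$p=q=a$, where $L(p,q)=1$. In the other cases $(p,q)\in\Pi$. If
$(p,q)\in E$, then $L(p,q)=L(p+1,q+1)+1$. If $(p,q)\notin E$, then
$L(p,q)=\max(L(p,q+1),L(p+1,q))$. Comparison with (b), (c) gives (d) by
induction.

Finally $\rho(1,q)=r_{\chi(E)}(a,n+1-q)$: this is clear for $q=1$, and
for $q>1$ the letter $n+1-q$ does not occur after $(1,q)$. So (a) is
the case $p=1$ of (d).

\subhead 7\endsubhead
Put $m=n+\delta-k$. Let $v\in W$ reverse the interval $[k+1,m]$, which
has $n-d$ elements, and fix all other elements of $[1,n]$. Then $v$ has
length $\binom{n-d}2$ and

(a) $r_v(a,b)=\min(a,b,\max(k,a+b-m))$.

(b) {\it A graph $E$ is $d$-admissible if and only if $v\le\chi(E)$.}

Write $w=\chi(E)$. A family as in 1(a) is the same as a chain of length
$k+1$ in $E$ which lies in $[1,a]\times[a+1-\delta,n]$ for some $a$.
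Here $E$ may be replaced by $E^+$, since a chain in this rectangle
which contains a diagonal pair has length $1$. By 6(a), admissibility
is therefore equivalent to

(c) $r_w(a,b)\le k$ for all $a,b$ in $[1,n]$ with $a+b=n+\delta$.

If $v\le w$, then (c) follows from (a) and 4(a). Conversely, assume
(c). When $a$ or $b$ increases by $1$, $r_w(a,b)$ increases by $0$ or
$1$. Hence $r_w(a,b)\le k$ for $a+b\le n+\delta$, and
$r_w(a,b)\le a+b-m$ for $a+b\ge n+\delta$. Also
$r_w(a,b)\le\min(a,b)$. Thus $r_w\le r_v$, and (b) follows.

From (b) and 4(b) we see that $E$ is $d$-admissible exactly when the
letters attached to $\Pi-E$ contain a reduced word for $v$.
Consequently,

(d) {\it $E$ is a maximal $d$-admissible graph if and only if the
letters attached to $\Pi-E$ form a reduced word for $v$. Such a graph
has $\binom n2-\binom{n-d}2=dn-\binom{d+1}2$ edges.}

\subhead 8\endsubhead
Let $G=GL_n(\CC)$ and let $B,B^-$ be its subgroups of upper and of
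lower triangular matrices. Let $e_{pq}$ be the matrix units. We
identify $w\in W$ with $\sum_ce_{w(c),c}$. Put $C_w=B^-wB/B$. By the
Bruhat decomposition,

(a) $gB\in C_w$ if and only if, for all $a,b$, the upper left
$a\times b$ submatrix of $g$ has rank $r_w(a,b)$.

By 4(a) and the semicontinuity of rank, the closure of $C_w$ meets
$C_y$ only if $y\ge w$.

For $t\in\CC$ put $\gamma_i(t)=(1+te_{i,i+1})s_i$. For $g\in G$, the
points $g\gamma_i(t)B$ form a projective line when completed by the
point $gB$, which corresponds to $t=\infty$. This is the $i$-line
through $gB$; it consists of the flags which differ from $gB$ at most
in dimension $i$.

(b) {\it Let $ws_i<w$. An $i$-line which meets $C_w\cup C_{ws_i}$ has
exactly one point in $C_w$, and all its other points are in
$C_{ws_i}$.}

Put $y=ws_i$. After a translation by $B^-$, the line is the one through
$yB$ and $wB$. Its points other than $wB$ are
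$(1+te_{y(i+1),y(i)})yB$, $t\in\CC$. They lie in $C_y$ because
$y(i)<y(i+1)$.

For $l\in[0,\nu]$, $z\in\CC^l$ and $w\in W$ put
$$\beta_l(z)=\gamma_{i_1}(z_1)\dots\gamma_{i_l}(z_l),\qquad
Z_l(w)=\{z\in\CC^l;\beta_l(z)B\in C_w\}.$$
Since $i_1,\dots,i_l$ is reduced, $z\mapsto\beta_l(z)B$ is an
isomorphism of $\CC^l$ onto a $B$-orbit. The Lie algebras of $B$ and
$B^-$ span that of $G$, so the map $B^-\times\CC^l\to G/B$,
$(b,z)\mapsto b\beta_l(z)B$, is a submersion and hence is open. As
$C_y$ is stable under $B^-$, we obtain:

(c) if $\beta_l(z)B$ is in the closure of $C_y$, then $z$ is in the
closure of $Z_l(y)$.

\subhead 9\endsubhead
Let $D\subset[1,l]$ be such that the letters $i_j$, $j\in D$, form a
reduced word for $w\in W$.

(a) {\it If a polynomial $f$ in the variables $z_j$, $j\in[1,l]-D$,
vanishes on $Z_l(w)$, then $f=0$.}

We use induction on $l$. For $l=0$ the set $Z_0(1)$ is a point and $f$
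is a constant. Let $l\ge1$ and put $s=s_{i_l}$.

Suppose that $l\in D$. Then $ws<w$, and $D-\{l\}$ gives a reduced word
for $ws$. By 8(b), for each $z'\in Z_{l-1}(ws)$ there is $t\in\CC$ with
$(z',t)\in Z_l(w)$. Since $f$ does not involve $z_l$, it vanishes on
$Z_{l-1}(ws)$. Hence $f=0$.

Suppose that $l\notin D$, and let $z'\in Z_{l-1}(w)$. We first check
that

(b) there is a sequence $(z^{(h)},t_h)$ in $Z_l(w)$ with $z^{(h)}\to z'$
and $|t_h|\to\infty$.

If $ws>w$, then by 8(b) we have $(z',t)\in Z_l(w)$ for all but one
$t\in\CC$, so (b) holds. Now let $ws<w$. By 8(b),

(c) $\beta_l(z',t)B\in C_{ws}$ for all $t\in\CC$.

Thus $\beta_{l-1}(z')B$ is in the closure of $C_{ws}$, and 8(c)
provides a sequence $z^{(h)}$ in $Z_{l-1}(ws)$ which tends to $z'$. By
8(b) we can choose $t_h\in\CC$ with $(z^{(h)},t_h)\in Z_l(w)$. If a
subsequence of $(t_h)$ had a finite limit $t$, then $\beta_l(z',t)B$
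would be in the closure of $C_w$, contrary to (c). So (b) holds in this
case too.

Assume that $f\ne0$. Let $e$ be its degree in $z_l$ and let $f_0\ne0$
be the coefficient of $z_l^e$. By (b),
$$f_0(z')=\lim_{h\to\infty}t_h^{-e}f(z^{(h)},t_h)=0.$$
Hence $f_0$ vanishes on $Z_{l-1}(w)$, which contradicts the induction
hypothesis.

\subhead 10\endsubhead
Put $E_0=E$ and $E_1=E^+$. Let $x_p,y_p$ ($p\in[1,n]$) be vectors of
$k$ independent variables each, and let $x_p\cdot y_q$ be the usual
scalar product.

(a) {\it If $E$ is $d$-admissible, the polynomials $x_p\cdot y_q$,
$(p,q)\in E_\delta$, are algebraically independent over $\CC$.}

We may assume that $E$ is maximal. Index the coordinates of
$z\in\CC^\nu$ by $\Pi$. By 5(a), $\beta_\nu(z)=uw_0$, where $u$ is the
product of the matrices $1+z_{pq}e_{pq}$ in the order of our list. If
$(p',q')$ comes after $(p,q)$, then $p'<q'\le q$, so that
$e_{pq}e_{p'q'}=0$. Therefore
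$$u=1+\sum_{(p,q)\in\Pi}z_{pq}e_{pq}.$$

Let $z\in Z_\nu(v)$ and $g=uw_0$. By 7(a) and 8(a), the upper left
$k\times k$ submatrix $A$ of $g$ is invertible. For $a+b\le n+\delta$
we have
$$g_{ab}=(g_{a1},\dots,g_{ak})\,A^{-1}\,{}^t(g_{1b},\dots,g_{kb}).$$
This is an identity if $a\le k$ or $b\le k$. In the remaining case it
holds because the upper left $a\times b$ submatrix of $g$ has rank $k$.
Since $u_{pq}=g_{p,n+1-q}$, we obtain vectors $\xi_p,\eta_q$ in $\CC^k$
such that

(b) $u_{pq}=\xi_p\cdot\eta_q$ whenever $p<q+\delta$.

Let $X\subset\CC^{E_\delta}$ be the image of the map whose components
are the polynomials in (a). We must show that $X$ is Zariski dense. By
7(d) and 9(a), the projection $Y$ of $Z_\nu(v)$ to $\CC^E$ is Zariski
dense. If $\delta=0$, then $Y\subset X$ by (b).

If $\delta=1$, multiply each $\xi_p$ in (b) by an arbitrary
$\mu_p\in\CC^*$. We see that $X$ contains every point with diagonal
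coordinates $\mu_p\ne0$ and other coordinates $\mu_pz_{pq}$, where
$(z_{pq})\in Y$. These points are Zariski dense in $\CC^{E^+}$, and (a)
follows.

\proclaim{Theorem 11} Let $E$ be any graph for which the polynomials
$x_p\cdot y_q$, $(p,q)\in E_\delta$, are algebraically independent.
Then $E$ is $d$-independent.
\endproclaim
By the Jacobian criterion, the differentials of these polynomials are
linearly independent at some real point. Fix such a point, so that from
now on $x_p,y_p$ are in $\RR^k$. Let $S$ be the space of real symmetric
$n\times n$ matrices $c$ with $c_{pq}=0$ for $(p,q)\in\Pi-E$. The
independence of the differentials means that $c=0$ is the only element
of $S$ which satisfies, for all $q$,
$$\sum_{p\le q}c_{pq}x_p=0,\qquad\sum_{p\ge q}c_{pq}y_p=0,\qquad
(1-\delta)c_{qq}=0.\tag a$$
For $\epsilon\in\RR$ consider the following equations on $c\in S$, for
all $q$:
$$\gathered\sum_p\epsilon^{|p-q|+p-q}c_{pq}x_p=0,\qquad
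\sum_p\epsilon^{|p-q|+q-p}c_{pq}y_p=0,\\
(1-\delta)\sum_p\epsilon^{|p-q|}c_{pq}=0.\endgathered\tag b$$
All exponents are $\ge0$, so the coefficients are polynomials in
$\epsilon$. At $\epsilon=0$ the system (b) becomes (a). Hence (b) has
only the zero solution for all but finitely many $\epsilon$. Fix such
an $\epsilon\ne0$ and put
$$Q_p=(\epsilon^px_p,\epsilon^{-p}y_p)\in\RR^{2k}.$$
Substitute $\Omega_{pq}=\epsilon^{|p-q|}c_{pq}$ in (b), and multiply
the first two equations by $\epsilon^q$ and $\epsilon^{-q}$
respectively. We find that $\Omega=0$ is the only element of $S$ which
satisfies, for all $q$,
$$\sum_p\Omega_{pq}Q_p=0,\qquad(1-\delta)\sum_p\Omega_{pq}=0.\tag c$$

A stress $\omega$ on $E$, relative to any points $P_p$, becomes an
element of $S$ if we set $\omega_{qq}=-\sum_{p\ne q}\omega_{pq}$. Then
for all $q$,
$$\sum_p\omega_{pq}P_p=0,\qquad\sum_p\omega_{pq}=0.\tag d$$

Suppose that $\delta=0$. Take $P_p=Q_p\in\RR^d$. By (d), any stress
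satisfies (c), so it is $0$.

Suppose that $\delta=1$. Each $Q_p$ is nonzero, for otherwise $e_{pp}$
would satisfy (c). Choose a linear form $\lambda$ on $\RR^{2k}$ which
vanishes on none of them. The points $P_p=Q_p/\lambda(Q_p)$ lie in the
affine hyperplane $\lambda=1$, which we identify with $\RR^d$. If
$\omega$ is a stress relative to these points, then by (d) the matrix
with entries
$$\Omega_{pq}=\omega_{pq}\,\lambda(Q_p)^{-1}\lambda(Q_q)^{-1}$$
satisfies (c). So again $\omega=0$, and the theorem is proved.

\subhead 12\endsubhead
We can now deduce Theorem 2. By 10(a), a $d$-admissible graph satisfies
the hypothesis of Theorem 11, so it is $d$-independent. If it is
maximal, it has $dn-\binom{d+1}2$ edges by 7(d), so it is minimally
$d$-rigid.

\subhead 13\endsubhead
Let $d=3$, $n=6$, so that $v=s_4s_3s_4$. The pairs $(4,6)$, $(2,5)$,
$(1,3)$ occur in this order and have letters $4,3,4$. Their complement
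in $\Pi$ is the graph of the octahedron. By 7(d) it is maximal
$3$-admissible, and we recover the fact that it is minimally $3$-rigid.

\subhead 14\endsubhead
Let $d=6$, $n=9$, so that $v=s_4s_5s_4$. The pairs $(4,9)$, $(3,7)$,
$(1,6)$ have letters $4,5,4$. Their complement is a $3$-triangulation,
hence is minimally $6$-rigid. By \cite{CS2}, this graph has a nonzero
stress for the points $P_p=(p,p^2,\dots,p^6)$. Thus the generic points
in Theorem 2 cannot be replaced by arbitrary distinct points of the
moment curve.

It is conjectured in \cite{CS2} that generic points of the moment curve
suffice for every $k$-triangulation, and this is proved there for
$k=2$. Our method does not give this stronger statement.

\subhead 15\endsubhead
The choice of the reduced word in no.5 matters. Any reduced word for
$w_0$ gives an ordering of $\Pi$ by the rule 5(a), and hence a function
$\chi$ on graphs. Let $d=4$, $n=7$, so that $v=s_3s_4s_3$, and take a
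reduced word which begins with $3,4,2,3,4,1,2,3$. Its first, second and
e\-ighth letters spell $v$, and they belong to the pairs $(3,4)$,
$(3,5)$, $(1,3)$. The complement $E$ of these pairs has $\chi(E)=v$.
But $E$ contains the complete graph on six vertices, whose $15$ edges
exceed $4\cdot6-10$. So $E$ is not $4$-independent.

\Refs
\widestnumber\key{KM2}
\ref\key AR\by L. Asimow and B. Roth\paper The rigidity of graphs
\jour Trans. Amer. Math. Soc.\vol245\yr1978\pages279--289\endref
\ref\key B\by D. I. Bernstein\paper Completion of tree metrics and rank
2 matrices\jour Linear Algebra Appl.\vol533\yr2017\pages1--13\endref
\ref\key BB\by A. Bj\"orner and F. Brenti\book Combinatorics of Coxeter
groups\publ Springer\yr2005\endref
\ref\key C\by L. Crespo Ruiz\paper Realizations of multiassociahedra
via bipartite rigidity\paperinfo preprint, 2023\endref
\ref\key CS1\by L. Crespo Ruiz and F. Santos\paper Multitriangulations
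and tropical Pfaffians\jour SIAM J. Appl. Algebra Geom.\vol8\yr2024
\endref
\ref\key CS2\by L. Crespo Ruiz and F. Santos\paper Realizations of
multiassociahedra via rigidity\paperinfo arXiv:2212.14265\endref
\ref\key DKM\by A. Dress, J. Koolen and V. Moulton\paper On line
arrangements in the hyperbolic plane\jour European J. Combin.\vol23
\yr2002\pages549--557\endref
\ref\key HT\by J. Herzog and N. V. Trung\paper Gr\"obner bases and
multiplicity of determinantal and Pfaffian ideals\jour Adv. Math.
\vol96\yr1992\pages1--37\endref
\ref\key K\by A. Knutson\paper Schubert patches degenerate to subword
complexes\jour Transform. Groups\vol13\yr2008\pages715--726\endref
\ref\key KM1\by A. Knutson and E. Miller\paper Subword complexes in
Coxeter groups\jour Adv. Math.\vol184\yr2004\pages161--176\endref
\ref\key KM2\by A. Knutson and E. Miller\paper Gr\"obner geometry of
Schubert polynomials\jour Ann. of Math.\vol161\yr2005\pages1245--1318
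\endref
\ref\key L\by G. Lusztig\paper Half circles on flag manifolds over a
semifield\paperinfo arXiv preprint, 2022\endref
\ref\key N\by T. Nakamigawa\paper A generalization of diagonal flips in
a convex polygon\jour Theoret. Comput. Sci.\vol235\yr2000
\pages271--282\endref
\ref\key PP\by V. Pilaud and M. Pocchiola\paper Multitriangulations,
pseudotriangulations and primitive sorting networks\jour Discrete
Comput. Geom.\vol48\yr2012\pages142--191\endref
\ref\key PS\by V. Pilaud and F. Santos\paper Multitriangulations as
complexes of star polygons\jour Discrete Comput. Geom.\vol41\yr2009
\pages284--317\endref
\ref\key S\by C. Stump\paper A new perspective on $k$-triangulations
\jour J. Combin. Theory Ser. A\vol118\yr2011\pages1794--1800\endref
\endRefs
\enddocument
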